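# Universal Chern–Weil theory for all locally convex Lie groups, and a stable splitting for $B\mathrm{Ham}(\mathbb{CP}^{n-1})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the universal dg Chern–Weil homomorphism for every Lie group modelled on a locally convex space, with no regularity hypothesis, CW hypothesis or Grothendieck universes. It is strictly natural, and it is an isomorphism from the bounded invariant polynomials onto the coherent forms on a smooth Kan model of $BG$. We deduce a classification of natural differential characters. We also prove that $BPU(n)$ is a stable retract of $B\mathrm{Ham}(\mathbb{CP}^{n-1})$, which answers a question of Savelyev.

## 1. Introduction

A *Lie group* $G$ is modelled on a Hausdorff locally convex space $\mathfrak g$, which need not be complete [N]. We write $BG$ for Milnor's classifying space. Base manifolds $Y$ are finite-dimensional. Let $I(G)\subset I_b(G)$ be the algebras of continuous, respectively bounded, $\mathrm{Ad}$-invariant symmetric multilinear forms on $\mathfrak g$. The space $I_b^k(G)$ of $k$-linear forms has degree $2k$.

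We use the language of [S].

- A *smooth simplicial set* $X$ is a presheaf on the category of standard simplices and all smooth maps between them.
- $\Omega(X)$ is the dg algebra of families of smooth forms on the simplices of $X$ that are compatible with simplicial operators.
- $\Omega_{\rm coh}(X)\subset\Omega(X)$ consists of the *coherent* forms, which are compatible with all smooth maps of simplices.
- $Y_\bullet$ is the smooth singular set of $Y$, and $\Theta:\Omega(Y)\to\Omega(Y_\bullet)$ is pull-back to simplices.

### Previous results

Savelyev [S, Theorems 1.1, 1.2, 1.4] constructs a dg map from $I(G)$ to the forms on a model of $BG$, natural up to homotopy. He assumes that $G$ is Milnor regular and uses the axiom of universes. To obtain a map to $\Omega(\operatorname{Sing}BG)$ he also assumes that $G$ has CW homotopy type. He suggests that regularity may be unnecessary, asks for a proof in ZFC, and postpones a coherent version.

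Magnot–Watts [MW] and Magnot [M] construct connections on diffeological Milnor bundles. The latter paper also constructs their Chern–Weil forms and classifies numerable diffeological bundles without regularity. For finite-dimensional $G$, Freed and Hopkins [FH, Theorem 7.20] prove that Chern–Weil forms are the only natural forms of a connection.

A principal application in [S] is the theorem of Reznikov [R] and Kędra–McDuff [KMc] that $BPU(n)\to B\mathrm{Ham}(\mathbb{CP}^{n-1})$ is injective on real homology. Savelyev asks whether it is injective on integral homology [S, §10]. Savelyev and Shelukhin [SS] prove that the analogous map $BU(n)\to B\mathcal Q(n)$ is surjective on K-theory. Here $\mathcal Q(n)$ is the identity component of the strict contactomorphism group of $S^{2n-1}$.

### New results

All arguments are in ZFC.

**Theorem A.** For every Lie group $G$ there are a smooth Kan complex $B_\nabla G$ and a dg algebra map
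$$cw:I_b(G)\to\Omega_{\rm coh}(B_\nabla G).$$
Both are defined without choices and are strictly natural in $G$. They have the following properties.

1. For every smooth principal $G$-bundle with connection $(P,\nabla)$ over $Y$ there is a smooth map $c:Y_\bullet\to B_\nabla G$ with $c^*cw(\rho)=\Theta\rho(F_\nabla)$ for all $\rho$.
2. There is a canonical contractible space of homotopy equivalences $\ell:\operatorname{Sing}BG\to B_\nabla G$. The dg maps $\ell^*cw:I_b(G)\to\Omega(\operatorname{Sing}BG)$ are natural in $G$ up to homotopy. If $h:Y\to BG$ classifies $P$, the pull-back of $\ell^*cw$ to $Y_\bullet$ is homotopic to $\rho\mapsto\Theta\rho(F_\nabla)$.

A *natural form* assigns to each $(P,\nabla)$ a form on its base, compatibly with connection-preserving bundle maps.

**Theorem B.** For every Lie group $G$, the map $cw:I_b(G)\to\Omega_{\rm coh}(B_\nabla G)$ is an isomorphism. Every natural form is $\rho(F_\nabla)$ for a unique $\rho\in I_b(G)$.

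Thus the domain in Theorem A cannot be enlarged. Even for regular groups, it can give more cohomology classes than $I(G)$ does (Example 5).

Let $\widehat H^m_G$ be the group of natural Cheeger–Simons characters of degree $m\geq1$ of $G$-connections. Let $I_b^k(G)_{\mathbb Z}$ consist of those $\rho$ whose class in $H^{2k}(BG;\mathbb R)$ has integral periods.

**Corollary B1.** For every Lie group $G$ there is an exact sequence
$$0\to H^{m-1}(BG;\mathbb R/\mathbb Z)\to\widehat H^m_G\to I_b^{m/2}(G)_{\mathbb Z}\to0,$$
where the last group is zero for odd $m$.

**Corollary B2.** Let $(M^{2d},\omega)$ be a closed connected symplectic manifold with $d\ge1$. The algebra of natural forms of $\mathrm{Ham}(M)$-connections is freely generated by the forms of Reznikov's polynomials $r_k(H)=\int_M H^k\omega^d$, $k\geq2$.

The last theorem goes beyond real coefficients. Fix $n\ge2$. Let $\mathcal H$ be the group of homeomorphisms of $\mathbb{CP}^{n-1}$ acting trivially on $H^2$. Let $\widehat{\mathcal H}$ be the group of $U(1)$-equivariant homeomorphisms of $S^{2n-1}$.

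**Theorem C.** The maps
$$\Sigma^\infty BPU(n)_+\to\Sigma^\infty B\mathcal H_+,\qquad \Sigma^\infty BU(n)_+\to\Sigma^\infty B\widehat{\mathcal H}_+$$
have left inverses in the stable homotopy category.

The first map factors through $B\mathrm{Ham}$, $B\mathrm{Symp}$ and $B\mathrm{Diff}_0$. Hence $BPU(n)\to B\mathrm{Ham}(\mathbb{CP}^{n-1})$ is split injective in every homology theory, including integral homology. It is also split surjective in every cohomology theory. The same holds for $BU(n)\to B\mathcal Q(n)$.

The rational result of [KMc] also covers the monoid of homotopy equivalences acting trivially on cohomology. We make no claim about that monoid.

## 2. Conventions

A map or form on $\Delta^n\subset\mathbb R^n$ is smooth if it locally extends smoothly. Vector-valued forms, and maps to finite-dimensional manifolds, then extend to a neighbourhood of $\Delta^n$. We use two known facts.

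- **[KM, 5.5].** A multilinear map of locally convex spaces is bounded if and only if it takes smooth curves to smooth curves. The Leibniz rule then holds.
- **[MüW].** For any Lie group $G$, every topological principal $G$-bundle over $Y$ admits a smooth structure, unique up to smooth isomorphism.

For $A\in\Omega^1(U;\mathfrak g)$ and $g\in C^\infty(U,G)$, put
$$A\cdot g=\mathrm{Ad}_{g^{-1}}A+g^{-1}dg,\qquad F_A=dA+\tfrac12[A,A].$$
A connection assigns a form $A_s$ to each local section $s$, with $A_{sg}=A_s\cdot g$. If $F=\sum F_a\eta_a$ with $\mathfrak g$-valued functions $F_a$ and real 2-forms $\eta_a$, put
$$\rho(F)=\sum\rho(F_{a_1},\dots,F_{a_k})\,\eta_{a_1}\wedge\dots\wedge\eta_{a_k}.$$
This form is smooth for bounded $\rho$, and it is multiplicative in $\rho$.

The Maurer–Cartan equation holds in every Lie group [N, §II.4]. It gives $F_{A\cdot g}=\mathrm{Ad}_{g^{-1}}F_A$, so $\rho(F_A)$ is gauge invariant.

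Every $\xi\in\mathfrak g$ is the velocity of a smooth curve through $e$. Differentiating along it gives $\sum_i\rho(v_1,\dots,[\xi,v_i],\dots,v_k)=0$. The Jacobi identity gives $dF_A=-[A,F_A]$. Hence $\rho(F_A)$ is closed. These standard calculations do not use regularity.

## 3. Proof of Theorem A

For a simplex or an open subset $U$ of a Euclidean space, put
$$\Gamma(U)=C^\infty(U,G),\qquad \Gamma^0(U)=C(U,G),\qquad \mathcal A(U)=\Omega^1(U;\mathfrak g).$$
Let $\mathcal E(U)$ be the set of **all** maps $U\to G$, continuous or not. The group $\Gamma(U)$ acts freely on $\mathcal E(U)\times\mathcal A(U)$ by $(f,A)g=(fg,A\cdot g)$. Evaluating on simplices, define
$$B_\nabla G=(\mathcal E\times\mathcal A)/\Gamma,\qquad cw(\rho)_{[f,A]}=\rho(F_A).$$
Thus a simplex is a smooth principal bundle structure, with connection, on the $G$-set $\Delta^n\times G$.

By §2, $cw$ is a dg map into coherent forms. Both $B_\nabla G$ and $cw$ are strictly natural in $G$. Let $B_0G=\mathcal E/\Gamma^0$, and let $q:B_\nabla G\to B_0G$ be the forgetful map.

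**Lemma 1.** For any locally convex space $V$, the simplicial set $\Omega^k(\Delta^\bullet;V)$ is a contractible Kan complex. So is $\mathcal E$.

*Proof.* The first is a simplicial group, hence Kan. Regard an $n$-simplex $a$ of $\Delta[1]$ as an affine function $\Delta^n\to[0,1]$. Then $(\eta,a)\mapsto a\eta$ is a contraction. For $\mathcal E$, every function on $\partial\Delta^n$ extends to $\Delta^n$. ∎

The next lemma is a form of smooth approximation (compare [W]).

**Lemma 2.** The inclusion $\Gamma\subset\Gamma^0=\operatorname{Sing}G$ is a weak equivalence.

*Proof.* Both are Kan complexes. It therefore suffices to deform a continuous $f:\Delta^n\to G$ with smooth faces to a smooth map, relative to the boundary. Identify a neighbourhood of $e$ with a convex open neighbourhood $O$ of $0\in\mathfrak g$.

For large $N$, the maps
$$f_j(x)=f\big(\tfrac{j-1}Nx\big)^{-1}f\big(\tfrac jNx\big)$$
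take values in $O$, and $f=f(0)f_1\cdots f_N$. Using partitions of unity, approximate each $f_j$ uniformly by smooth convex combinations of finitely many of its values. Since $C(\Delta^n,G)$ is a topological group, we obtain a smooth $h$ such that $u=h^{-1}f$ takes values in $O$.

The faces of $u$ are smooth. By Lemma 1 there is a smooth $v:\Delta^n\to\mathfrak g$ equal to $u$ on the boundary. After multiplying by a cutoff equal to $1$ near the boundary, we may assume that $v$ takes values in $O$. The required homotopy is $h\cdot((1-t)u+tv)$. ∎

**Proposition 3.** $B_\nabla G$ and $B_0G$ are Kan complexes, and $q$ is a trivial Kan fibration.

*Proof.* The quotient map of a free action of a simplicial group is a Kan fibration [GJ, V.2]. Moreover, if $\pi$ is a surjective Kan fibration and $q\pi$ is a Kan fibration, then $q$ is one: lift a given horn through $\pi$, fill it, and project.

Apply this to $\mathcal E\to B_0G\to *$ and to $\mathcal E\times\mathcal A\to B_\nabla G\to B_0G$. It follows that $B_0G$ is Kan and that $q$ is a Kan fibration.

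Finally, $q$ is covered by a map of principal fibrations. Their total spaces are contractible by Lemma 1. The map on fibres is a weak equivalence by Lemma 2. Hence $q$ is a weak equivalence. ∎

**Proof of (1).** Choose a set-theoretic section $z$ of $P$. Every smooth simplex $\sigma$ of $Y$ has a smooth lift $s$ to $P$, by [MüW]. Write $s=(z\circ\sigma)f$ and set
$$c_{P,\nabla,z}(\sigma)=[f,A_s].$$
This is independent of $s$ and commutes with smooth maps of simplices. The equality in (1) holds by definition.

**Proof of (2).** The same formula defines $c^0_{P,z}:\operatorname{Sing}X\to B_0G$ for a topological bundle $P\to X$.

Milnor's bundle has a set-theoretic section that is natural in $G$. It selects the representative $\sum t_ig_i$ with $g_i=e$ at the first index for which $t_i\ne0$. The resulting map $c^0:\operatorname{Sing}BG\to B_0G$ is covered by a $\Gamma^0$-equivariant map $\operatorname{Sing}EG\to\mathcal E$ of contractible complexes. So $c^0$ is a weak equivalence.

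By Proposition 3, the maps $\ell$ with $q\ell=c^0$ form a contractible Kan complex. Each is a weak equivalence of Kan complexes, hence a homotopy equivalence.

Any two lifts of one map through $q$ are homotopic. For a homomorphism $\varphi:G\to G'$, this applies to $B_\nabla\varphi\circ\ell_G$ and $\ell_{G'}\circ\operatorname{Sing}B\varphi$. It also applies to $\ell\circ h_*$ and $c_{P,\nabla,z}$, when $z$ is pulled back from Milnor's section. Pulling back $cw$ along these homotopies gives the required dg homotopies.

Since $B_\nabla G$ is Kan, the homotopies extend from $\Delta[1]$ to the interval $[0,1]_\bullet$ used in [S]. ∎

## 4. Proof of Theorem B

A *local rule* of degree $m$ assigns a form $\beta(A)\in\Omega^m(U)$ to every $A\in\mathcal A(U)$, for $U$ open in a Euclidean space. We require
$$\beta(\phi^*A)=\phi^*\beta(A),\qquad \beta(A\cdot g)=\beta(A)$$
for all smooth $\phi$ and $g$. No continuity in $A$ is assumed.

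**Proposition 4.** A local rule of odd degree is zero. A local rule of degree $2k$ is $\rho(F_A)$ for a unique $\rho\in I_b^k(G)$.

*Proof.* A smooth family $A_t$ is a form on a product, and $\beta(A_t)$ is obtained by restricting to slices. Hence $\beta(A_t)$ is smooth in $t$.

*Step 1: reduction to polynomials.* We use a scaling argument familiar from the theory of natural operators. Let $A$ be defined on a ball about $0$. Let $A'$ be its Taylor polynomial, with coefficients of degree less than $m$. For $\delta_t(x)=tx$ we have
$$\delta_t^*A=\delta_t^*A'+t^{m+1}R_t.$$
By Taylor's formula, $R_t$ is jointly smooth with values in the completion of $\mathfrak g$. All its partial derivatives lie in $\mathfrak g$. This is clear for $t\ne0$, and at $t=0$ they are finite linear combinations of Taylor coefficients of $A$. So $R_t$ is a smooth family of $\mathfrak g$-valued forms.

Thus $\Phi(t,s)=\beta(\delta_t^*A'+sR_t)_0$ is smooth, and
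$$t^m\big(\beta(A)_0-\beta(A')_0\big)=\Phi(t,t^{m+1})-\Phi(t,0)=O(t^{m+1}).$$
Therefore $\beta(A)_0=\beta(A')_0$.

*Step 2: test forms.* For $v\in\mathfrak g^N$, define forms on $\mathbb R^{2N}$ by
$$A_v=\sum_a v_a\,x_a\,dy_a,\qquad\theta_a=dx_a\wedge dy_a.$$
The form $A_v$ is invariant under each substitution $(x_a,y_a)\mapsto(tx_a,t^{-1}y_a)$. So every monomial of $\beta(A_v)_0$ contains both or neither of $dx_a$ and $dy_a$. In particular, $\beta(A_v)_0=0$ for odd $m$.

For $m=2k$, restriction to coordinate subspaces gives
$$\beta(A_v)_0=k!\sum_{a_1<\dots<a_k}\rho(v_{a_1},\dots,v_{a_k})\,\theta_{a_1}\wedge\dots\wedge\theta_{a_k},\tag{1}$$
where the function $\rho:\mathfrak g^k\to\mathbb R$ is defined by the case $N=k$. We check that $\rho\in I_b^k(G)$.

- Permuting coordinate pairs shows that $\rho$ is symmetric.
- Scaling $x_1$ shows that it is homogeneous in $v_1$.
- Taking $N=k+1$ and restricting (1) to $\{x_1=x_2,\ y_1=y_2\}$ shows that it is additive in $v_1$.
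- Constant gauge transformations show that it is $\mathrm{Ad}$-invariant.
- It takes smooth curves to smooth functions, so it is bounded.

The right side of (1) is $\rho(F_{A_v})_0$. This proves uniqueness. After subtracting $\rho(F_A)$, we may assume in either parity that $\beta(A_v)_0=0$ for all $v$.

*Step 3: vanishing.* Take any $A$ and any point, which we translate to $0$. A chart of $G$ provides a map $g$ near $0$ with $g(0)=e$ and $dg_0=-A_0$. Replacing $A$ by $A\cdot g$, we may assume that $A_0=0$.

Then $A'$ is a finite sum $\sum_a v_a\,p_a(x)\,dx_{i_a}$ with real polynomials satisfying $p_a(0)=0$. So $A'=\phi^*A_v$, where $\phi=(p_a,x_{i_a})_a$ and $\phi(0)=0$. Hence $\beta(A)_0=\beta(A')_0=0$. ∎

A natural form is determined by its values on trivial bundles over Euclidean open sets, and these values constitute a local rule. This proves the second assertion of Theorem B.

Now let $\beta\in\Omega^m_{\rm coh}(B_\nabla G)$. For $U\subset\mathbb R^n$ open and $(f,A)\in\mathcal E(U)\times\mathcal A(U)$, there is a unique form $\beta(f,A)$ on $U$ such that
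$$\sigma^*\beta(f,A)=\beta_{[f\circ\sigma,\,\sigma^*A]}$$
for every smooth simplex $\sigma$ in $U$. Indeed, use this formula as a definition on the interiors of affinely embedded $n$-simplices. Coherence gives agreement on overlaps. It also gives the formula near each interior point of an arbitrary $\sigma$, and continuity gives it on the boundary. The forms $\beta(f,A)$ commute with smooth pull-backs.

We claim that $\beta(f,A)$ does not depend on $f$. After pulling back to $U\times\mathbb R$, we may assume $n\geq1$. Given $f,f'$ and $x\in U$, choose a hyperplane through $x$. Let $f''$ equal $f$ on one side and $f'$ on the other. The smooth form $\beta(f'',A)$ equals $\beta(f,A)$ on the first open side and $\beta(f',A)$ on the second. By continuity, all three agree at $x$.

Thus $A\mapsto\beta(f,A)$ is a local rule. Every pair $(f,A)$ on a simplex extends to a neighbourhood, so this rule determines $\beta$. Proposition 4 now shows that $cw$ is bijective. ∎

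**Example 5.** Let $S$ be uncountable. Give $V=\mathbb R^{(S)}$ the seminorms $\max_j w_j|x_j|$, for $w\in(0,\infty)^S$. Then $G=V/\mathbb Z^{(S)}$ is a regular abelian Lie group.

A bounded subset of $V$ involves only finitely many coordinates, so $\rho(x)=\sum_jx_j$ is bounded. Its class in $H^2(BG;\mathbb R)$ is nonzero on the classifying space of every coordinate circle. A continuous functional $\sum a_jx_j$ satisfies $\sum|a_j|/w_j<\infty$ for some $w$. Its class is therefore nonzero for only countably many coordinate circles. So the class of $\rho$ does not come from $I(G)$.

## 5. The corollaries

**Proof of Corollary B1.** A differential character of degree $m$ is a homomorphism from smooth $(m-1)$-cycles to $\mathbb R/\mathbb Z$ whose value on $\partial a$ is the integral over $a$ of an $m$-form, its curvature [CS].

By Theorem B, the curvature of a natural character is $\rho(F_\nabla)$ for a unique $\rho$. Every homology class of $BG$, and every relation among such classes, is carried by a finite complex mapping to $BG$. Replace this complex by a homotopy equivalent manifold and smooth the bundle by [MüW]. It follows that $\rho$ has integral periods.

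If $\rho=0$, the character is a natural class in $\operatorname{Hom}(H_{m-1}(Y),\mathbb R/\mathbb Z)$. Interpolating connections over $Y\times\mathbb R$ shows that it is independent of $\nabla$. By the preceding paragraph and the uniqueness in [MüW], such natural classes are exactly the elements of
$$\operatorname{Hom}(H_{m-1}(BG),\mathbb R/\mathbb Z)=H^{m-1}(BG;\mathbb R/\mathbb Z).$$

For surjectivity, let $\rho$ have integral periods. Then $\partial a\mapsto\int_a cw(\rho)\bmod\mathbb Z$ is well defined on the $(m-1)$-boundaries of $B_\nabla G$. Extend it to all $(m-1)$-cycles, using the divisibility of $\mathbb R/\mathbb Z$. Its pull-back by $c_{P,\nabla,z}$ is a character with curvature $\rho(F_\nabla)$.

Any two choices of $z$ occur at times $0$ and $1$ of a set-theoretic section of $P\times\mathbb R$. Give this bundle the pulled-back connection. Its Chern–Weil form integrates to zero over the prism on any $(m-1)$-cycle. So the character is independent of $z$, and is therefore natural. ∎

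**Proof of Corollary B2.** The Lie algebra of $\mathrm{Ham}(M)$ is the space $C_0^\infty(M)$ of functions of mean zero, and $C^\infty(M)=\mathbb R\oplus C_0^\infty(M)$ equivariantly. By Theorem B, it suffices to show that the bounded invariant polynomials on $C^\infty(M)$ form the free algebra $\mathbb R[r_1,r_2,\dots]$. By the kernel theorem, those of degree $k$ are the symmetric invariant distributions $T$ on $M^k$.

First consider a symmetric $\mathrm{Ham}_c(D)$-invariant distribution $T$ on $D^k$ supported on the small diagonal, where $D$ is a Darboux ball. Every germ of a symplectomorphism between points of $D$ is realized in $\mathrm{Ham}_c(D)$. Translation invariance gives
$$T(H,\dots,H,f)=\int E(H)f\,\omega^d,$$
where $E(H)$ is a homogeneous polynomial of degree $k-1$ in the derivatives of $H$, with constant coefficients. The operator $E$ commutes with local symplectomorphisms.

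If $dH_x\neq0$, then $H=H(x)+x_1$ in suitable Darboux coordinates centred at $x$. So $E(H)(x)$ depends only on $H(x)$. By density of such jets and homogeneity, $E(H)=aH^{k-1}$ for a constant $a$. Hence $T$ is a multiple of the volume measure on the diagonal.

For a partition $\pi$ of $\{1,\dots,k\}$, put
$$\mu_\pi(H_1,\dots,H_k)=\prod_{b\in\pi}\int_M\prod_{i\in b}H_i\,\omega^d.$$
Suppose that a symmetric invariant $T$ on $M^k$ is supported on tuples with at most $s$ distinct entries. Fix $\pi$ with $s$ blocks, of sizes $k_j$, and disjoint Darboux balls $D_1,\dots,D_s$. On the corresponding open set $\prod D_j^{k_j}$, the local case applies in each factor and gives $T=a_\pi\mu_\pi$.

The constant $a_\pi$ is independent of the balls, because the ordered configuration spaces of $M$ are connected. Subtracting $\sum a_\pi\mu_\pi$ lowers $s$. By induction, $T$ is a combination of the $\mu_\pi$. These measures are linearly independent, and their symmetrizations are the monomials in the $r_j$. ∎

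## 6. A congruence for finite $p$-groups

Let $\chi_c$ be the Euler characteristic of semialgebraic sets [vdD, Chapter 4]. It is additive. It is multiplicative for semialgebraic maps whose fibres have constant $\chi_c$. In particular, the space of $k$-element subsets of $X$ has Euler characteristic $\binom{\chi_c(X)}k$.

Let $V$ be a complex representation of dimension $n$ of a finite $p$-group $\Pi$. Write $L_x$ for the line corresponding to $x\in\mathbb P(V)$. For a finite subset $c\subset\mathbb P(V)$, form the *external* direct sum
$$W_c=\bigoplus_{x\in c}L_x.$$
If $c$ is $\Pi$-invariant, then $W_c$ is a representation of $\Pi$.

**Proposition 6.** For every $n$-dimensional representation $U$ of $\Pi$,
$$\chi_c\{c\text{ invariant}:W_c\cong U\}\equiv\begin{cases}1&\text{if }U\cong V,\\0&\text{otherwise}\end{cases}\pmod p.$$

The proof uses the strata of $\mathbb P(V)$ that appear in Symonds's explicit Brauer induction [Sy].

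*Proof.* Decompose $V=\bigoplus_\lambda V_\lambda^{\oplus m_\lambda}$ into irreducibles. For a nonzero representation $U$, let $\nu_U$ be its character divided by its dimension. Let $a_U$ be the Euler characteristic of the set of orbits $o\in\mathbb P(V)/\Pi$ with $W_o\cong U$. Only finitely many such $U$ occur.

*Step 1.* We show that, for all $k\ge0$ and $g_1,\dots,g_k\in\Pi$,
$$\sum_U a_U\dim U\prod_i\nu_U(g_i)=\sum_\lambda m_\lambda\dim V_\lambda\prod_i\nu_{V_\lambda}(g_i).\tag{2}$$

Let $\psi_x(g)$ be the scalar by which $g$ acts on $L_x$ if $gx=x$, and let it be $0$ otherwise. By the induced character formula, $\nu_{W_{\Pi x}}(g)$ is the average of $\psi_x$ over the conjugacy class of $g$.

Let $\mathcal C\subset\Pi^k$ be the product of the conjugacy classes of the $g_i$. An orbit $o$ has $\dim W_o$ points. So the left side of (2) is the average over $\gamma\in\mathcal C$ of the Euler integral
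$$D(\gamma)=\int_{\mathbb P(V)}\prod_i\psi_x(\gamma_i)\,d\chi_c(x).$$

Put $J=\langle\gamma_1,\dots,\gamma_k\rangle$. For an irreducible representation $\theta$ of $J$, let $V[\theta]$ be the isotypic component. The integrand is supported on $\mathbb P(V)^J$, which is the disjoint union of the $\mathbb P(V[\theta])$ with $\dim\theta=1$. Thus
$$D(\gamma)=\sum_{\dim\theta=1}\dim V[\theta]\prod_i\nu_\theta(\gamma_i).$$

We may include all irreducible $\theta$ in this sum. Indeed, $J$ is a $p$-group, so any $\theta$ of dimension greater than one is induced from a maximal subgroup. That subgroup is normal, so $\nu_\theta$ vanishes outside it, and some $\gamma_i$ lies outside it.

By Schur's lemma, the average of the $J$-conjugates of $\gamma_i$ acts on $V[\theta]$ as the scalar $\nu_\theta(\gamma_i)$. Therefore
$$D(\gamma)=|J|^{-k}\sum_{h\in J^k}\operatorname{tr}_V\big(h_1\gamma_1h_1^{-1}\cdots h_k\gamma_kh_k^{-1}\big).$$

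The elements $h_i\gamma_ih_i^{-1}$ still generate $J$, again because its maximal subgroups are normal. So the set of tuples in $\mathcal C$ generating a given $J$ is stable under conjugation by $J^k$. It follows that $D(\gamma)$ and $\operatorname{tr}_V(\gamma_1\cdots\gamma_k)$ have the same average over $\mathcal C$. By Schur's lemma for $\Pi$, the latter average is the right side of (2).

*Step 2.* Equation (2) says that two finitely supported signed measures on $\mathbb C^\Pi$ agree on all polynomials. They are therefore equal. That is, for every function $\nu$ on $\Pi$,
$$\sum_{U:\,\nu_U=\nu}a_U\dim U=\sum_{\lambda:\,\nu_{V_\lambda}=\nu}m_\lambda\dim V_\lambda.\tag{3}$$

Work in the power series ring over $\mathbb F_p$ with one variable $t_\lambda$ for each irreducible of $\Pi$. For $U=\bigoplus V_\lambda^{\oplus u_\lambda}$, write $t^U=\prod t_\lambda^{u_\lambda}$.

All representations occurring in (3) have dimension a power of $p$. For fixed $\nu$, let $U_0$ be one of least dimension among them. Each of the others is $U\cong U_0^{\oplus p^j}$ for some $j$, and so
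$$1+t^U=(1+t^{U_0})^{\dim U/\dim U_0}.$$
Hence (3) gives
$$\prod_U(1+t^U)^{a_U}=\prod_\lambda(1+t_\lambda)^{m_\lambda}.$$

An invariant finite subset is a finite set of orbits. So the coefficient of $t^U$ on the left is $\chi_c\{c\text{ invariant}:W_c\cong U\}$. On the right, the only monomial $t^U$ with $\dim U=n$ is $t^V$, and its coefficient is $1$. ∎

## 7. Proof of Theorem C

### Transfers

We use the following standard facts ([BG], [MS, §§15.3–15.4], [LMS, IV.2]).

A fibration $E\to B$ over a CW complex, with fibre of finite homotopy type, has a transfer $\tau:\Sigma^\infty B_+\to\Sigma^\infty E_+$. It is natural under pull-backs and fibre homotopy equivalences. We replace bases by CW approximations when necessary.

For a finite group $Q$ and a finite $Q$-CW complex $X$, the transfer of the Borel construction $X_{hQ}\to BQ$ satisfies
$$\tau^*w=\sum_{[\sigma]}(-1)^{\dim\sigma}\operatorname{cor}_{Q_\sigma}^Q\big(w|_{BQ_\sigma}\big).\tag{4}$$
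The sum is over orbits of cells, $Q_\sigma$ is the stabilizer of $\sigma$, and $\operatorname{cor}$ is corestriction.

### The map

Put $M=\mathbb{CP}^{n-1}$. The group $\widehat{\mathcal H}$ consists of the unitary automorphisms of the tautological line bundle $L$ that cover homeomorphisms of $M$. It surjects onto $\mathcal H$, because line bundles are classified by $c_1$. Normalized orthogonal projection $L_x\to L_{h(x)}$ gives a section near the identity.

Thus $\mathcal H'=\widehat{\mathcal H}/U(1)$ is a fibre bundle over $\mathcal H$. Its fibre
$$C(M,U(1))/U(1)\cong C(M,\mathbb R)/\mathbb R$$
is contractible. So $B\mathcal H'\to B\mathcal H$ is a weak equivalence, compatible with the maps from $BPU(n)$.

Let $(K,\mathcal G)$ be $(PU(n),\mathcal H')$ or $(U(n),\widehat{\mathcal H})$. Let $C$ be the space of $n$-element subsets of $M$. Writing $\pi_x$ for the orthogonal projection onto $L_x$, consider the function
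$$c\mapsto\sum_{x\ne y\in c}\|\pi_x-\pi_y\|^{-2}$$
on $C$, with the Hilbert–Schmidt norm. It is smooth, proper, $K$-invariant and semialgebraic, so it has finitely many critical values. Hence $C$ deformation retracts $K$-equivariantly onto a compact manifold with boundary $X\subset C$. For every finite $Q\subset K$, the manifold $X$ is a finite $Q$-CW complex [I].

The spaces $W_c$ form an $\widehat{\mathcal H}$-equivariant Hermitian bundle of rank $n$ on $C$. Its projective frame bundle, respectively its frame bundle, is a $\mathcal G$-equivariant principal $K$-bundle. Let $\phi:C_{h\mathcal G}\to BK$ classify its Borel construction. Define
$$\varepsilon:\ \Sigma^\infty BK_+\longrightarrow\Sigma^\infty B\mathcal G_+\xrightarrow{\ \tau\ }\Sigma^\infty(C_{h\mathcal G})_+\xrightarrow{\ \phi\ }\Sigma^\infty BK_+.$$
It suffices to prove that $\varepsilon$ is an equivalence, since $\varepsilon^{-1}\phi\tau$ is then the required left inverse.

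### The map $\varepsilon$ is an equivalence

Fix a prime $p$ and a nonzero class $u\in H^j(BK;\mathbb F_p)$.

First, $u$ is detected on a finite $p$-subgroup. Let $T$ be the diagonal torus of $K$, and let $\mathfrak S$ be a Sylow $p$-subgroup of the permutation matrices. The Euler characteristic of $K/(T\rtimes\mathfrak S)$ is prime to $p$, so restriction to $T\rtimes\mathfrak S$ is injective by transfer. The inclusion of the discrete group $\bigcup_aT[p^a]\rtimes\mathfrak S$ into $T\rtimes\mathfrak S$ induces a mod $p$ homology isomorphism of classifying spaces. Hence $u$ is nonzero on some $T[p^a]\rtimes\mathfrak S$.

Choose a finite $p$-subgroup $\iota:Q\hookrightarrow K$ of **least order** with $\iota^*u\ne0$. Then $\alpha^*u=0$ for every homomorphism $\alpha$ from a smaller $p$-group to $K$.

By naturality of the transfer, $\iota^*\varepsilon^*u$ is given by (4) with $w=\phi^*u$. For a point $c$ of an open cell $\sigma$, we have $w|_{BQ_\sigma}=\alpha_c^*u$. Here $\alpha_c:Q_\sigma\to K$ is the action on $W_c$, which is projective when $K=PU(n)$.

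By minimality, all terms with $Q_\sigma\neq Q$ vanish. The remaining cells make up $X^Q$, a deformation retract of $C^Q$. Thus
$$\iota^*\varepsilon^*u=\sum_Z\chi(Z)\,\alpha_Z^*u,\tag{5}$$
where $Z$ runs over the components of $C^Q$ and $\alpha_Z=\alpha_c$ for any $c\in Z$. Each $Z$ is a semialgebraic complex manifold, so $\chi(Z)=\chi_c(Z)$ by Poincaré duality.

Choose a finite $p$-group $\Pi\subset U(n)$ mapping onto $Q$. For $K=U(n)$, take $\Pi=Q$. For $K=PU(n)$, take a Sylow $p$-subgroup of the preimage of $Q$ in $SU(n)$. Then $C^Q=C^\Pi$.

The isomorphism class of the $\Pi$-representation $W_c$ determines $\alpha_c$ up to conjugacy. If $W_c$ is isomorphic to the defining representation $V=\mathbb C^n$, then $\alpha_c$ is conjugate to $\iota$. Group the terms of (5) by the isomorphism class of $W_c$. Proposition 6 gives
$$\iota^*\varepsilon^*u=\iota^*u\neq0.$$

So $\varepsilon^*$ is injective on the finite-dimensional space $H^j(BK;\mathbb F_p)$, and is therefore bijective. This holds for all $j$ and $p$. Since $BK$ has finite type, $\varepsilon$ is an integral homology isomorphism of connective spectra, and hence an equivalence. ∎

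## References

- [BG] J. C. Becker, D. H. Gottlieb, *Transfer maps for fibrations and duality*, Compositio Math. 33 (1976).
- [CS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167 (1985).
- [FH] D. Freed, M. Hopkins, *Chern–Weil forms and abstract homotopy theory*, Bull. Amer. Math. Soc. 50 (2013).
- [GJ] P. Goerss, J. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
- [I] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978).
- [KM] A. Kriegl, P. Michor, *The Convenient Setting of Global Analysis*, AMS, 1997.
- [KMc] J. Kędra, D. McDuff, *Homotopy properties of Hamiltonian group actions*, Geom. Topol. 9 (2005).
- [LMS] L. G. Lewis, J. P. May, M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213 (1986).
- [M] J.-P. Magnot, *On spherical Milnor classifying spaces I: differential geometry*, arXiv:2605.16369.
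- [MS] J. P. May, J. Sigurdsson, *Parametrized Homotopy Theory*, AMS, 2006.
- [MüW] C. Müller, C. Wockel, *Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group*, Adv. Geom. 9 (2009).
- [MW] J.-P. Magnot, J. Watts, *The diffeology of Milnor's classifying space*, Topology Appl. 232 (2017).
- [N] K.-H. Neeb, *Towards a Lie theory of locally convex groups*, Japan. J. Math. 1 (2006).
- [R] A. Reznikov, *Characteristic classes in symplectic topology*, Selecta Math. 3 (1997).
- [S] Y. Savelyev, *Smooth simplicial sets and universal Chern–Weil for infinite dimensional groups*, arXiv:2112.13272.
- [SS] Y. Savelyev, E. Shelukhin, *K-theoretic invariants of Hamiltonian fibrations*, J. Symplectic Geom. 18 (2020).
- [Sy] P. Symonds, *A splitting principle for group representations*, Comment. Math. Helv. 66 (1991).
- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge, 1998.
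- [W] C. Wockel, *A generalization of Steenrod's approximation theorem*, Arch. Math. (Brno) 45 (2009).
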